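\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\title{Jacobians and finite generation of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational pluricanonical form on a function field defines a Jacobian bracket.
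We determine the algebra that finitely many functions generate under this bracket
and complete integral closure, and we show that it is of finite type when the form is
log canonical. With the same operations, the canonical ring of a $d$-fold of general type
is generated by any $d+1$ algebraically independent pluricanonical forms, hence in a
degree depending only on $d$.
\end{abstract}

\tableofcontents

\section{Algebras closed under Jacobians}

Let $K$ be a finitely generated field over $\C$ of transcendence degree $n\ge 1$, and let
$\omega$ be a non-zero element of $(\Omega^n_{K/\C})^{\otimes N}$ for some $N\ge 1$.
For $f_1,\dots,f_n\in K$ put
$$
[f_1,\dots,f_n]:=\frac{(df_1\wedge\dots\wedge df_n)^{\otimes N}}{\omega}\in K .
$$
When $N=1$ this is a Nambu bracket, and when in addition $n=2$ it is a Poisson bracket.
A subring $R\subseteq K$ is \emph{completely integrally closed in $K$} if it contains every
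$f\in K$ whose powers lie in a finitely generated $R$-submodule of $K$. Such a ring is
integrally closed in $K$. We call a $\C$-subalgebra $R\subseteq K$ \emph{$\omega$-closed} if
it is stable under the bracket and completely integrally closed in $K$.
Intersections of $\omega$-closed algebras are $\omega$-closed, so every subalgebra
$S\subseteq K$ lies in a smallest one, which we denote by $S^\omega$.

Canonical rings are the motivating example. They are finitely generated \cite{BCHM}, but
from dimension three on the degrees of their generators are unbounded (Remark \ref{r-index}).
However, in the general type case they carry a bracket, the Wronskian, and one may ask what
becomes of finite generation when this operation is taken into account.
There are two opposite questions. Can a large ring be recovered from a few elements?
And do finitely many elements always lead to a ring of finite type? The second is not formal, as
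iterated brackets can produce non-Noetherian rings (Example \ref{e-witt}).

Birkar \cite{B-dm} showed that finite generation of log canonical algebras and modules is
equivalent to the minimal model and abundance conjectures. For rational boundaries in
characteristic zero, these conjectures have recently been proved \cite{O-ab}\cite{O-mm}.
We use this to answer the second question for log canonical forms.\\

\textbf{Results of this paper.}
For a divisorial valuation $v$ of $K$, let $\OO_v$ be its ring, let $\ord_v\omega$ be the
order of $\omega$ along the corresponding prime divisor, and put
$a(v):=1+\frac1N\ord_v\omega$. In section 3, we compute $S^\omega$ with no assumption on
the singularities of $S$ or of $\omega$:

\begin{thm}\label{t-val}
Let $S\subseteq K$ be a finitely generated $\C$-algebra of transcendence degree $n$. Then
$$
S^\omega=\bigcap_v\OO_v ,
$$
where $v$ runs through the divisorial valuations with $S\subseteq \OO_v$ and $\ord_v\omega\le 0$.
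\end{thm}

In section 4, we deduce finite generation:

\begin{thm}\label{t-fg}
Let $S$ be as in Theorem \ref{t-val}, and assume that $a(v)\ge 0$ for every divisorial
valuation $v$ with $S\subseteq\OO_v$. Then we have:

$(1)$ $S^\omega$ is a finitely generated $\C$-algebra.

$(2)$ On $Y=\Spec S^\omega$ the divisor $B_Y=-\frac1N\Div_Y\omega$ is effective and $(Y,B_Y)$ is lc.
If $Y'$ is a normal variety with function field $K$ such that $S\subseteq \OO(Y')$ and
$\Div_{Y'}\omega\le 0$, then $Y'\to\Spec S$ factors through $Y$.

$(3)$ Suppose that all the above $a(v)$ are positive, and let $0\ne h\in S$. Then only finitely
many $\omega$-closed algebras lie between $S$ and the integral closure of $S[1/h]$ in $K$,
and each of them is finitely generated.
\end{thm}

In section 5, we turn to the first question. Wronskians are defined there.

\begin{thm}\label{t-can}
Let $X$ be a smooth projective variety of dimension $d$ and $B$ a reduced simple normal crossing
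divisor. Let $s_0,\dots,s_l\in R(K_X+B)$ be homogeneous of positive degree, with no common zero
on $B$, and assume that $d+1$ of them are algebraically independent. Then they generate
$R(K_X+B)$ under the ring operations, Wronskians and complete integral closure.

In particular, the canonical ring of any $d$-fold of general type is generated in this sense
by $d+1$ forms whose degree depends only on $d$.
\end{thm}

For arbitrary Kodaira dimension, the canonical ring and its divisorial modules can be obtained
from the homogeneous coordinates of any projective embedding:

\begin{thm}\label{t-mod}
Let $X$ be a smooth projective variety of dimension $d$, let $H$ be very ample, and put
$$
\mathcal R=\bigoplus_{b\ge 0}M^0_{bH}(K_X)=\bigoplus_{a,b\ge 0}H^0(X,aK_X+bH).
$$
Let $R\subseteq\mathcal R$ be a subalgebra which contains $H^0(X,H)$, contains the Wronskian of any
$d+1$ of its elements of equal bidegree, and is completely integrally closed in the fraction
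field of $\mathcal R$. Then $R=\mathcal R$.
\end{thm}

These results stop short of the main remaining problem of the minimal model program, the
termination of arbitrary sequences of flips. Nor do they give a new proof of abundance:
parts (1) and (2) of Theorem \ref{t-fg} depend on \cite{O-ab}\cite{O-mm}, and part (3) on \cite{BCHM}.
Apart from the degree bound in Theorem \ref{t-can}, which is quoted from \cite{HM}\cite{Ta}\cite{Ts},
the other proofs need only resolution of singularities and standard facts on ample divisors.
We do not prove Theorem \ref{t-fg} (1) when some $a(v)$ is negative.\\

\textbf{Related work.}
The idea that a closure condition involving the canonical divisor should force finite generation
is due to Shokurov \cite{Sh}, whose condition is asymptotic saturation.
Theorem \ref{t-fg} (3) is in that spirit. Adding the canonical divisor repeatedly to an ample
divisor, and discarding the ample divisor in the limit, goes back to Siu \cite{Siu}.
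Jacobians are a standard source of generators for rings of modular forms (eg, \cite{AI}).
Seidenberg \cite{Se} studied complete integral closure in the presence of derivations, and
valuations compatible with Nambu brackets are studied in \cite{HTWZ}.\\

\textbf{Conventions.}
We work over $\C$ and use the terminology of pairs from \cite{KM}. Divisorial valuations
have value group $\Z$. As in \cite{B-dm}, we write $R(L)=\bigoplus_{m\ge0}H^0(mL)$ and
$M^0_D(L)=\bigoplus_{m\ge 0}H^0(D+mL)$. For a divisor $D$ on a normal model $W$ of $K$, we view
$\OO_W(D)$ as a subsheaf of the constant sheaf $K$.

The integral closure of $S$ in $K$ is finite over $S$. It lies in every $\omega$-closed
algebra and every valuation ring containing $S$. So, in Theorems \ref{t-val} and \ref{t-fg},
\emph{we may and will assume that $S$ is normal with fraction field $K$}.

\section{Basic properties of closed algebras}

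\begin{lem}\label{l-closed}
$(1)$ If $v$ is divisorial and $\ord_v\omega\le0$, then $\OO_v$ is $\omega$-closed.

$(2)$ If $Y$ is a normal affine variety with function field $K$, then $\OO(Y)$ is
$\omega$-closed iff $\Div_Y\omega\le 0$.
\end{lem}
\begin{proof}
(1) A discrete valuation ring is completely integrally closed. If $f_i\in\OO_v$, then
$df_1\wedge\dots\wedge df_n$ has no pole along $v$, so $v([f_1,\dots,f_n])\ge-\ord_v\omega\ge0$.

(2) The ring $\OO(Y)$ is the intersection of the local rings of the prime divisors of $Y$, so one
direction follows from (1). For the other, choose $f_1,\dots,f_n\in\OO(Y)$ which are \'etale
coordinates at the generic point of a given prime divisor. The order of their bracket along this
divisor is minus the order of $\omega$.
\end{proof}

\begin{lem}\label{l-int}
Let $W\to\Spec S$ be projective and birational with $W$ smooth, and let $R\supseteq S$ be
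integrally closed in $K$. Write $R\cdot\OO_W$ for the $\OO_W$-submodule of $K$ generated by $R$.
If $\OO_W(D)\subseteq R\cdot\OO_W$, then $H^0(W,mD)\subseteq R$ for every $m\ge1$.
\end{lem}
\begin{proof}
Let $O$ be a valuation ring of $K$ containing $R$. By properness $O$ contains a local ring
$\OO_{W,x}$. Hence it contains $\OO_W(D)_x$, and so $\OO_W(mD)_x$.
The intersection of all such $O$ is $R$.
\end{proof}

\begin{defn}
An \emph{adapted model} is a projective birational morphism $W\to\Spec S$ from a smooth variety,
together with a reduced simple normal crossing divisor $\Delta\supseteq\Supp\Div_W\omega$,
such that:

$\bullet$ some ample divisor has support $\Delta$ and only negative coefficients;

$\bullet$ the zeros of $\omega$ on $W$ do not meet its poles of order greater than $N$.

We denote by $Z$ the divisor of zeros of $\omega$ on $W$, and by $P$ the \emph{reduced}
divisor of poles.
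\end{defn}

\begin{lem}\label{l-model}
For any $0\neq f\in K$ there is an adapted model with $\Supp\Div_W f\subseteq\Delta$.
\end{lem}
\begin{proof}
A projective resolution of $\Spec S$ is the blow-up of an ideal, so it carries an ample divisor
with non-positive coefficients. Let $\Delta$ be a reduced divisor containing its support and the
supports of $\Div f$ and $\Div\omega$. When we blow up a smooth centre in $\Delta$ and replace
$\Delta$ by its reduced preimage, $\Delta$ still has these properties. So we can make $\Delta$
simple normal crossing.

Put $T=\Div\omega+N\Delta=T^+-T^-$, where $T^\pm\ge0$ have no common component.
Under the blow-up of a stratum of $\Delta$, the new $T$ is the pullback of the old one. A sequence
of such blow-ups makes the monomial ideal $\OO(-T^+)+\OO(-T^-)$ invertible \cite{Go}.
After that, the positive and negative parts of $T$ are disjoint. The zeros of $\omega$ lie in the
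positive part, and the poles of order greater than $N$ in the negative part.
Finally, subtract $\Delta$ from a large multiple of the ample divisor.
\end{proof}

The next two examples explain the hypotheses of Theorem \ref{t-fg}.

\begin{exa}\label{e-witt}
Ordinary integral closure would not suffice. Take $\omega=dx\wedge dy$ and
$S=\C[x,xy,xy^2,xy^3]$. The minimal resolution of $\Spec S$ has charts $(x,y)$ and
$(x',y')=(xy^3,1/y)$, and $\omega=-y'\,dx'\wedge dy'$. So $a(v)\ge1$ whenever $S\subseteq\OO_v$.
Since
$$
[xy^i,xy^j]=(j-i)xy^{i+j-1},
$$
products and brackets generate the algebra $\C+x\C[x,y]$. This algebra is integrally closed and
stable under the bracket, but it is not Noetherian. Its complete integral closure is
$S^\omega=\C[x,y]$.
\end{exa}

\begin{exa}
Part (3) fails for lc forms. Take $\omega=\frac{dx\wedge dy}{xy}$ and $S=\C[x,y]$. Let $R$ be spanned
by the monomials $x^iy^j$ with $i\ge0$ and $j\ge-\sqrt2\,i$. The bracket of two monomials is a scalar
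multiple of their product, and $R$ is the intersection of $\C[x,y^{\pm1}]$ with a valuation ring of
rank one. So $R$ is $\omega$-closed and lies between $S$ and $S[1/xy]$, but it is not finitely generated.
\end{exa}

\section{Closed algebras and valuations}

To prove Theorem \ref{t-val}, we consider the convex cone of ample divisors whose sections lie
in a given closed algebra. Taking Jacobians moves a divisor in the direction of $\Div\omega$.
The poles of $\omega$ work against us, and we cancel them with logarithmic derivatives of sections
of several different divisors. These divisors must all be very close to one supporting
hyperplane of the cone. The following lemma provides the hyperplane.

\begin{lem}\label{l-cone}
Let $\cC\subseteq\R^r$ be a closed convex cone with non-empty interior, and $U$ a non-empty open
subset of its boundary. Then there are $D_*\in U$ and a linear form $\ell\neq0$, with
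$\ell(D_*)=0$ and $\ell\le0$ on $\cC$, for which one of the following holds:

$(1)$ $\ell(\Z^r)$ is dense in $\R$, and for each compact $Q\subseteq\{\ell<0\}$ we have
$mD_*+Q\subseteq\cC$ for $m\gg0$;

$(2)$ $\ell$ is rational, and for each compact $Q\subseteq\{\ell\le 0\}$ we have
$mD_*+Q\subseteq\cC$ for $m\gg0$.
\end{lem}
\begin{proof}
The boundary points with a unique supporting hyperplane form a dense $G_\delta$ subset of the
boundary (cf. \cite[\S2.2]{Sc}). Suppose that at one such point $D_*\in U$ the hyperplane
$\{\ell=0\}$ is not rational. Then $\ell(\Z^r)$ is dense. By uniqueness of the hyperplane, the
increasing open sets $\operatorname{int}\cC-mD_*$ cover $\{\ell<0\}$. This gives (1).

Otherwise, countably many rational supporting hyperplanes cover a dense $G_\delta$ subset of $U$.
By Baire's theorem one of them, say $\{\ell=0\}$, contains a non-empty open subset of $U$.
Near a point $D_*$ of this subset, $\cC$ coincides with $\{\ell\le0\}$. This gives (2).
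\end{proof}

\begin{proof}[Proof of Theorem \ref{t-val}]
By Lemma \ref{l-closed} (1), $S^\omega$ is contained in the intersection.
Put $R=S^\omega$ and let $f$ be an element of the intersection. We assume that $f\notin R$ and derive
a contradiction. Take an adapted model $(W,\Delta)$ with $\Supp\Div f\subseteq\Delta$, and put
$F=-\Div f$. By the choice of $f$, every component with positive coefficient in $F$ is a
component of $Z$.\\

\emph{Step 1.} We define a cone.
Let $V\simeq\R^r$ be the space of $\R$-divisors supported on $\Delta$, with the lattice of
integral divisors, and let $\cA\subseteq V$ be the open cone of ample $\R$-divisors.
Call a $\Q$-divisor $D\in V$ \emph{absorbed} if $H^0(W,mD)\subseteq R$ for all $m\ge1$ with $mD$
integral. Since $R$ is integrally closed, it is enough to check this for sufficiently divisible $m$.
The zero divisor is absorbed, and a $\Q$-divisor smaller than an absorbed one is absorbed.
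If $D,D'$ are ample and absorbed, then $\OO_W(mD+mD')\subseteq R\cdot\OO_W$ for sufficiently
divisible $m$, so $D+D'$ is absorbed by Lemma \ref{l-int}. Therefore, the closure $\cC$ of the set
of ample absorbed $\Q$-divisors is a convex cone.

Every integral divisor $D\in\cC$ is absorbed. Indeed, $D-\delta\Delta$ is absorbed for every
rational $\delta>0$, because it is smaller than an absorbed divisor close to $D$.
Fix $0\ne g\in H^0(W,-\Delta)$. For $x\in H^0(W,mD)$ and $k\ge0$ we get
$$
gx^k\in H^0(W,kmD-\Delta)\subseteq R .
$$
So the powers of $x$ lie in $g^{-1}R$, and $x\in R$.\\

\emph{Step 2.} We find a supporting hyperplane.
Let $A$ be an integral ample divisor with support $\Delta$ and negative coefficients. It lies in
the interior of $\cC$. As $F\sim0$, the ray $A+tF$, $t\ge0$, lies in $\cA$. If it were contained
in $\cC$, Step 1 would give
$$
f^jH^0(W,A)=H^0(W,A+jF)\subseteq R
$$
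for all $j\ge0$, hence $f\in R$. So the ray meets the boundary of $\cC$, and the set
$$
U=\{D\in\partial\cC\cap\cA \mid D-tF\in\operatorname{int}\cC \ \text{for some } t>0\}
$$
is non-empty and open in $\partial\cC$. Let $D_*\in U$ and $\ell$ be given by Lemma \ref{l-cone}.

By the definition of $U$, $\ell(F)>0$. For each component $\Delta_i$ of $\Delta$ and small
$\delta>0$ we have $D_*-\delta\Delta_i\in\cC$, so $\ell(\Delta_i)\ge0$. It follows that
$\ell(Z_1)>0$ for some component $Z_1$ of $Z$, and thus $\ell(Z)>0$.\\

\emph{Step 3.} We choose divisors near the hyperplane.
Let $P_1,\dots,P_p$ be the components of $P$, and fix $\epsilon>0$ with
$$
4\epsilon Nn(p+1)<\ell(Z).
$$
By Dirichlet approximation, there are integers $c_i>0$ and $d_i$ such that
$E_i:=c_iP_i-d_iZ_1$ satisfies $|\ell(E_i)|\le\epsilon$. In case (2) of Lemma \ref{l-cone},
we take $\ell(E_i)=0$.

For each $m$ we pick an integral divisor $D_0$, whose distance from $mD_*$ is bounded
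independently of $m$, such that
$$
-3\epsilon\le\ell(D_0)\le-2\epsilon \ \text{ in case (1)},\qquad \ell(D_0)=0 \ \text{ in case (2)}.
$$
In case (2) this is possible because $\ker\ell$ is rational. In case (1) the numbers
$\ell(\lfloor mD_*\rfloor)$ are bounded and $\ell(\Z^r)$ is dense, so it is enough to add to
$\lfloor mD_*\rfloor$ a suitable member of a fixed finite set of integral divisors. Put
$$
D_i=D_0+E_i\quad(1\le i\le p),\qquad G=Nn(D_0+\dots+D_p).
$$
Now fix $m\gg0$. By Lemma \ref{l-cone}, $D_0,\dots,D_p$ belong to $\cC$, so they are absorbed.
As $D_*$ is ample, they are very ample and $G+Z$ is ample. Moreover, $\ell(D_i)\ge-4\epsilon$
for each $i$. Thus $\ell(G+Z)>0$, and $G+Z$ is \emph{not} absorbed.\\

\emph{Step 4.} We show that $\OO_W(G+Z)\subseteq R\cdot\OO_W$. By Lemma \ref{l-int}, this
contradicts Step 3. Let $x\in W$ be a closed point. The $D_i$ are free and absorbed, so
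\begin{equation}\label{e-sum}
\OO_W\Big(\sum e_iD_i\Big)_x\subseteq R\cdot\OO_{W,x}\qquad\text{for all integers } e_i\ge0 .
\end{equation}
This settles the case $x\notin\Supp Z$. Assume then that $x\in\Supp Z$.

Call $h\in K$ a \emph{generator} if, for some $0\le i\le p$, it belongs to $H^0(W,D_i)$ and generates
$\OO_W(D_i)$ at $x$. All generators lie in $R$. Let $\Theta\subseteq\Omega^1_{K/\C}$ be the
$\OO_{W,x}$-module spanned by the forms $dh/h$, where $h$ is a generator.
As $D_0$ is very ample, the logarithmic derivatives of the ratios of generators in
$H^0(W,D_0)$ span $\Omega^1_{W,x}$. So $\Omega^1_{W,x}\subseteq\Theta$.

Renumber so that $P_1,\dots,P_k$ are the components of $P$ through $x$. Choose regular parameters
$y_1,\dots,y_n$ at $x$ such that $P_i=\{y_i=0\}$ for $i\le k$, and such that a local equation
$z$ of $Z_1$ is either $1$ or one of $y_{k+1},\dots,y_n$. If $h_i\in H^0(W,D_i)$ generates
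$\OO_W(D_i)$ at $x$, then $h_0/h_i$ is a unit times $y_i^{c_i}z^{-d_i}$ for $1\le i\le k$. Hence
$$
\theta_i:=c_i\frac{dy_i}{y_i}-d_i\frac{dz}{z}\in\Theta ,
$$
and
$$
\theta_1\wedge\dots\wedge\theta_k\wedge dy_{k+1}\wedge\dots\wedge dy_n=c_1\cdots c_k\,\xi,
\qquad \xi:=\frac{dy_1\wedge\dots\wedge dy_n}{y_1\cdots y_k}.
$$
Therefore, $\xi$ is an $\OO_{W,x}$-linear combination of $n$-fold wedge products of forms $dh/h$.
Taking the $N$-th power, $\xi^{\otimes N}/\omega$ is an $\OO_{W,x}$-linear combination of functions
$$
\frac{b}{h^{(1)}\cdots h^{(Nn)}},\qquad b=\frac{w_1\otimes\dots\otimes w_N}{\omega},
$$
where the $h^{(j)}$ are generators and each $w_i$ is the wedge product of $n$ of the $dh^{(j)}$.
Here $b^N$ is a product of $N$ brackets of elements of $R$, so $b\in R$.

Let $g$ generate $\OO_W(G)$ at $x$. Each $D_i$ occurs $Nn$ times in $G$, so
$g/(h^{(1)}\cdots h^{(Nn)})$ belongs to one of the stalks in \eqref{e-sum}. We conclude that
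$$
g\,\xi^{\otimes N}/\omega\in R\cdot\OO_{W,x}.
$$
This function generates $\OO_W(G+\Div\omega+NP)$ at $x$. The model is adapted and $x\in\Supp Z$,
so the poles of $\omega$ through $x$ have order at most $N$. That is, $\Div\omega+NP\ge Z$ near $x$.
Thus $\OO_W(G+Z)_x\subseteq R\cdot\OO_{W,x}$, as required.
\end{proof}

\begin{cor}\label{c-open}
For any adapted model, $S^\omega=\OO(W\setminus\Supp Z)=\bigcup_{m\ge0}H^0(W,mZ)$.
In particular, $S^\omega$ is a quotient of the divisorial algebra $R(Z)$.
\end{cor}
\begin{proof}
The ring $\OO(W\setminus\Supp Z)$ is $\omega$-closed by Lemma \ref{l-closed} (1), so it contains
$S^\omega$. For the converse, by Theorem \ref{t-val} it is enough to show that $\ord_v\omega>0$
whenever the centre of $v$ on $W$ lies in a component $Z_1$ of $Z$. Near this centre
$-\frac1N\Div\omega\le P-\frac1NZ_1$, and $(W,P+Z_1)$ is lc. Hence
$a(v)\ge(1+\frac1N)\,v(Z_1)>1$.
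\end{proof}

\section{Log canonical forms and finite generation}

We use two recent results on a projective lc pair $(X,B)$ with rational boundary.
If $K_X+B$ is pseudo-effective, then $(X,B)$ has a log minimal model \cite{O-mm}.
If $K_X+B$ is nef, then it is semi-ample \cite{O-ab}. The following consequence is standard.

\begin{thm}\label{t-lc}
Let $(W,B)$ be log smooth, where $B$ has rational coefficients in $[0,1]$, and let $W\to\Spec S$ be
projective and birational. If $NB$ is integral, then $R(N(K_W+B))$ is a finitely generated $S$-algebra.
\end{thm}
\begin{proof}
Extend the morphism to a birational morphism $\pi\colon\overline W\to\overline X$ of normal projective
varieties, with $(\overline W,\overline B)$ log smooth and $\overline B$ the closure of $B$.
Let $H$ be very ample on $\overline X$. Choose $l>2n$ and a general $H'\in|l\pi^*H|$ so that
$K_{\overline W}+\overline B+H'$ is big. This dlt pair has a log minimal model, so an LMMP with scaling
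of an ample divisor terminates \cite[Theorem 4.1]{B-lc}. By the bound $2n$ on the length of extremal
rays, each step is over $\overline X$. By abundance, the log canonical divisor on the last model is
semi-ample. Restricting over $\Spec S$, we get a log minimal model of $(W/\Spec S,B)$ on which the
log canonical divisor is relatively semi-ample. Now apply \cite[Theorem 1.3]{B-dm}.
\end{proof}

When $\lfloor B\rfloor=0$, the theorem is already contained in \cite{BCHM}.

\begin{proof}[Proof of Theorem \ref{t-fg}]
(1) On an adapted model write $\Div\omega=Z-NB$. The assumption $a(v)\ge0$ says that the
coefficients of $B$ are at most $1$. Since $Z\sim N(K_W+B)$, Theorem \ref{t-lc} shows that $R(Z)$ is
finitely generated. By Corollary \ref{c-open}, so is $S^\omega$.

(2) The variety $Y$ is normal, $B_Y\ge0$ by Lemma \ref{l-closed} (2), and $N(K_Y+B_Y)\sim0$.
A divisorial valuation $v$ with a centre on $Y$ satisfies $S\subseteq\OO_v$, and its log discrepancy
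with respect to $(Y,B_Y)$ is $a(v)\ge0$. If $Y'$ is as in the statement, then $\OO(Y')$ is
$\omega$-closed by Lemma \ref{l-closed} (1), so it contains $S^\omega$.

(3) Here $\lfloor B\rfloor=0$. After further blow-ups we may assume that the poles of $\omega$ on $W$
are pairwise disjoint \cite[Proposition 2.36]{KM}. Then $a(v)>1$ for every $v$ exceptional over $W$.
So the set
$$
\Sigma(S)=\{v \text{ divisorial}\mid S\subseteq\OO_v,\ \ord_v\omega\le0\}
$$
consists of prime divisors on $W$, and only finitely many of its members have $v(h)>0$.

Let $R$ be an $\omega$-closed algebra as in the statement, and let $S'$ be a finitely generated algebra
with $S\subseteq S'\subseteq R$. The subset $\Sigma(S')\subseteq\Sigma(S)$ contains every
$v\in\Sigma(S)$ with $v(h)=0$. Hence $\Sigma(S')$ belongs to a finite list which does not depend on $R$.
By Theorem \ref{t-val}, the same holds for $S'^\omega$. As $R$ is the directed union of the algebras
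$S'^\omega$, it is equal to one of them. It is finitely generated by the klt case of (1).
\end{proof}

\section{Wronskians and canonical rings}

\textbf{Set up.} Let $X$ be a smooth projective variety of dimension $d\ge1$, and $\eta$ a non-zero
rational $d$-form. We identify the rational pluricanonical form $f\eta^{\otimes m}$ with the element
$f\tau^m$ of the field $K=\C(X)(\tau)$. The $(d+1)$-form
$$
\omega=\frac{d\tau\wedge\eta}{\tau^2}
$$
does not depend on $\eta$. For $s_i=f_i\tau^{m_i}$, its bracket is the \emph{Wronskian}
$$
[s_0,\dots,s_d]=\frac{\sum_i(-1)^im_if_i\,df_0\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_d}{\eta}
\ \tau^{m_0+\dots+m_d+1}.
$$
Theorem \ref{t-can} asserts that $\C[s_0,\dots,s_l]^\omega=R(K_X+B)$, the closure being taken in $K$.

\begin{proof}[Proof of Theorem \ref{t-can}]
Let $V=\Spec_X\bigoplus_{m\ge0}\OO_X(m(K_X+B))$, with zero section $V_0$, and let
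$p\colon\overline V=V\cup V_\infty\to X$ be the associated $\PP^1$-bundle. Then $\OO(V)=R(K_X+B)$.
Where $\eta$ generates $\OO_X(K_X+B)$, the function $\tau$ is a fibre coordinate on $V$. Hence
$$
\Div_{\overline V}\omega=-2V_0-p^*B .
$$
In particular, $\OO(V)$ is $\omega$-closed by Lemma \ref{l-closed} (1).

Put $S=\C[s_0,\dots,s_l]$, and let $v$ be divisorial with $S\subseteq\OO_v$ and $\ord_v\omega\le0$.
By Theorem \ref{t-val}, it is enough to show that the centre $C$ of $v$ on $\overline V$ meets $V$.
Suppose that $C\subseteq V_\infty$. If $C\neq V_\infty$, then $v$ is exceptional over the smooth variety
$\overline V$, so $\ord_v\omega\le0$ forces $C$ to lie in the poles of $\omega$. Thus either $p(C)=X$ or
$p(C)\subseteq B$. In both cases some $s_i$ does not vanish at the generic point of $p(C)$.
Since $s_i$ has positive degree, $1/s_i$ is regular and vanishes at the generic point of $C$.
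So $v(s_i)<0$, a contradiction.

For the last statement take $B=0$. By \cite{HM}\cite{Ta}\cite{Ts}, there is $m$ depending only on $d$
such that $|mK_X|$ defines a birational map whenever $X$ is of general type. Then
$H^0(X,mK_X)$ contains $d+1$ algebraically independent forms.
\end{proof}

\begin{rem}\label{r-index}
Without Wronskians there is no such bound when $d\ge3$. Suppose that $R(K_X)$ is the complete integral
closure of the subalgebra generated in degrees $\le m$. This subalgebra is Noetherian, so $R(K_X)$ is
integral over it, and $m!$ times the canonical divisor of the canonical model is Cartier.
On the other hand, take a projective $d$-fold whose only singularity is the terminal point
$\frac1r(1,-1,1,\dots,1)$. A double cover branched along a general, sufficiently ample divisor
is a canonical model of index $r/\gcd(r,d-2)$.
\end{rem}

For sections $t_0,\dots,t_d$ of one line bundle $L$, the local expression
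$$
\Wr(t_0,\dots,t_d)=\sum_i(-1)^it_i\,dt_0\wedge\dots\wedge\widehat{dt_i}\wedge\dots\wedge dt_d
$$
satisfies $\Wr(gt_0,\dots,gt_d)=g^{d+1}\Wr(t_0,\dots,t_d)$. So it defines a section of $K_X+(d+1)L$.
This is the Wronskian meant in Theorem \ref{t-mod}. As there are no poles to cancel, a
one-dimensional version of the argument of section 3 is enough.

\begin{proof}[Proof of Theorem \ref{t-mod}]
We use the fact that if $U\subseteq H^0(X,L)$ is base point free, then each $x\in H^0(X,L)$ satisfies an
equation $x^k+u_1x^{k-1}+\dots+u_k=0$ with $u_i\in U^i$. Put $I=H^0(X,H)$, and let
$0\ne s\in H^0(X,aK_X+bH)$. If $a=0$, then $s$ is integral over $\C[I]$, so $s\in R$.
Assume that $a\ge1$, and put $c=a(d+1)$ and
$$
\Lambda=\{(m,j)\mid m\ge1,\ j\ge0,\ s^jI^m\subseteq R\}.
$$

Let $(m,j)\in\Lambda$. As $I^m$ defines an embedding, its Wronskians span a base point free space $J$ of
sections of $K_X+(d+1)mH$, and $s^{(d+1)j}J\subseteq R$. Hence $s^{cj}J^aI^b\subseteq R$. The space $J^aI^b$
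is base point free and has the same bidegree as $sI^{cm}$. So the elements of $s^{cj+1}I^{cm}$ are integral
over $R$. This shows that
\begin{equation}\label{e-step}
(m,j)\in\Lambda\implies(cm,cj+1)\in\Lambda .
\end{equation}

Let $T$ be the supremum of $j/m$ on $\Lambda$. It is positive, since $(1,0)\in\Lambda$.
If $j/m<j'/m'$ with $(m',j')\in\Lambda$, then
$$
(s^jI^m)^{j'}=(s^{j'}I^{m'})^jI^{mj'-jm'}\subseteq R ,
$$
so $(m,j)\in\Lambda$. Thus $\Lambda$ contains every pair with $j/m<T$. It also contains every pair with
$j/m=T$, because for $x\in s^jI^m$ we then have $x^kI\subseteq R$ for all $k$.
If $T$ is finite, choose $m$ so that the fractional part of $mT$ is less than $1/c$, and put
$j=\lfloor mT\rfloor$. Then $(m,j)\in\Lambda$ and $cj+1>cmT$, which contradicts \eqref{e-step}.
Therefore $T=\infty$, so $s^jI\subseteq R$ for all $j$, and $s\in R$.
\end{proof}

\end{document}
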